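\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gmax}{\gamma_{\max}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}
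\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Stability of arbitrary sets under regularized learning]
{Dynamic and strategic stability of arbitrary sets\\ under regularized learning in games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A26; secondary 91A10, 62L20, 03D35.}
\keywords{Regularized learning; asymptotic stability; better replies; fictitious play; undecidability.}

\begin{abstract}
Boone and Mertikopoulos related the stability of a face of a game's strategy space under regularized learning to its closedness under better replies.
Many attractors are not faces, and we remove this restriction.
We consider the \emph{consistent} methods, a class defined by sublinear cumulative errors that contains all of theirs.
\emph{A closed set of mixed strategies is stable and attracting under every consistent method if and only if it is spanned by a path-closed set of pure profiles.}
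Path-closedness means that outside profiles fall behind at a linear rate along all paths of a correlated form of fictitious play that start in the set.
For faces it reduces to closedness under better replies.
In two-player games it is already necessary for stability under noise-free methods whose bias vanishes on average.
We also obtain convergence rates and a sufficient condition given by linear programs, and we extend the stability of better-reply cycles without exits from the replicator dynamics to all consistent methods.
Finally, we show that stability under all methods is undecidable beyond faces, so no finite test can replace our criterion.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

Regularized learning algorithms have no regret, but this guarantee concerns time averages and says little about the strategies that are actually played.
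These need not converge to a point: in the classical games of Shapley and Jordan, they can approach a cycle of six edges of the strategy space \cite{GH95}.
A prediction of long-run play must therefore be a set.
It should also not depend on details of the players' algorithms that an observer is unlikely to know.
This leads to the following question:
\begin{center}
\itshape
Which sets of mixed strategies are stable and attracting,\\
however the players regularize and estimate their payoffs?
\end{center}

\para{Contributions and their relation to earlier work}
For single points of generic games, the answer is the strict equilibria \cite{GVM21}.
For faces, that is, spans of products of pure strategies, the relevant notion is closedness under better replies (club), which Ritzberger and Weibull \cite{RW95} introduced for evolutionary dynamics.
The main theorem of Boone and Mertikopoulos \cite[Theorem~2]{BM23} states that a face is stochastically asymptotically stable under discrete-time regularized learning if and only if it is club.
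Cauvin, Legacci and Mertikopoulos \cite{CLM25} proved an analogue for stochastic dynamics in continuous time.

Beyond faces, the results we know of concern deterministic dynamics in continuous time.
Biggar and Shames \cite{BS23} showed that attractors of the replicator dynamics contain club sets of pure profiles, but the span of such a set may be unstable \cite{BP25,ALM26}.
Three sufficient conditions are available.
Biggar and Papadimitriou gave two for the replicator dynamics: pseudoconvexity in two-player games \cite{BP25}, and being a club cycle \cite{BP26}.
The second paper also has a spectral test for periodic sequences of play.
Abbadi, Laraki and Mertikopoulos \cite{ALM26} gave the third, resilience to aggregate deviations, for the dynamics of follow-the-regularized-leader (FTRL).
They record the extension of \cite{BP26} to more general dynamics as an open question.

We give a necessary and sufficient condition for arbitrary closed sets, in discrete time and with imperfect feedback.
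\begin{enumerate}
\item
A closed set is stable and attracting under every consistent method if and only if it is the span of a \emph{path-closed} set of profiles (Theorem~\ref{thm:main}).
Convergence then has the rates obtained for faces in \cite{BM23}, also under heavy-tailed noise (Theorem~\ref{thm:rate}).
\item
For faces we recover the equivalence of \cite{BM23}, for each single method, in games without payoff ties.
With ties, that equivalence fails for \textsc{EXP3} (Example~\ref{ex:tie}).
Quantifying over methods restores it in all games (Corollary~\ref{cor:faces}).
\item
A weighted form of the condition of \cite{ALM26} implies path-closedness (Corollary~\ref{cor:LP}).
Club cycles are path-closed too (Corollary~\ref{cor:cycles}), which answers the question above for regularized learning.
\item
Path-closedness is undecidable.
So is stability under all the methods allowed in \cite{BM23} (Theorem~\ref{thm:undec}).
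\end{enumerate}

Several ideas in the proofs come from earlier work.
That exponential weights resembles fictitious play on large scales goes back to \cite{GH95,HSV09}, and our rescaling argument is a form of the fluid limit method for queues \cite{Dai95}.
We use conservation of volume in the spirit of \cite{BS23,BP26}.
The passage from Hooper's theorem \cite{Hoo66} to piecewise affine maps follows \cite{BBKPT01}.
Other questions on the replicator dynamics, namely reachability \cite{AFP22} and basin probabilities \cite{Hir26}, are known to be algorithmically unsolvable.

%======================================================================
\section{Preliminaries}

A finite game has players $i=1,\dots,N$, finite action sets $\A_i$, and payoffs $u_i\colon\A\to\R$, where $\A=\prod_i\A_i$.
Put $G=\max_{i,\alpha}|u_i(\alpha)|$.
The strategy space is $\X=\prod_i\Delta(\A_i)$, with the $\ell^1$ distance.
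The score space is $\Y=\prod_i\R^{\A_i}$, with the supremum norm.
For a possibly correlated distribution $\mu\in\Delta(\A)$, define $u_i(\mu)$ and $v(\mu)\in\Y$ by
\[
u_i(\mu)=\sum_{\alpha}\mu_\alpha u_i(\alpha),
\qquad
v_{ia}(\mu)=\sum_\alpha\mu_\alpha u_i(a;\alpha_{-i}).
\]
We identify $x\in\X$ with the product distribution it induces, so $u_i(x)=\langle v_i(x),x_i\rangle$.

The \emph{span} of $H\subseteq\A$ is $\spn(H)=\{x\in\X:\supp x\subseteq H\}$.
A \emph{face} $F$ is the span of a nonempty product $\prod_iF_i$, and the elements of the sets $F_i$ are the actions that $F$ \emph{uses}.
Every span is a union of faces.

A set $H\subseteq\A$ is \emph{club} if every unilateral deviation from a profile in $H$ to a profile outside $H$ strictly lowers the deviator's payoff.
For product sets this is the notion of \cite{RW95}, in the form used in the proofs of \cite{BM23}.
A game has \emph{no ties} if every unilateral deviation between pure profiles changes the deviator's payoff.

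%======================================================================
\section{Regularized learning with consistent feedback}

\subsection{The template}
As in \cite{BM23}, the players accumulate payoff signals $\hat v_n\in\Y$ and respond to their scores:
\begin{equation}\label{eq:RL}\tag{RL}
Y_{n+1}=Y_n+\gamma_n\hat v_n,
\qquad X_n=Q(Y_n),
\qquad Q_i(y)=\argmax_{x_i\in\Delta(\A_i)}\{\langle y_i,x_i\rangle-h_i(x_i)\}.
\end{equation}
The regularizer is $h_i(x_i)=\sum_a\theta(x_{ia})$, where $\theta$ is continuous on $[0,1]$ and $C^2$ on $(0,1]$, with $\inf\theta''>0$.
It is \emph{steep} if $\theta'(0^+)=-\infty$.
The choice $\theta(z)=z\log z$ gives exponential weights.
The step sizes are deterministic, and we only assume
\[
0<\gamma_n\le\gmax,
\qquad
\tau_n:=\sum_{k<n}\gamma_k\to\infty.
\]
Given $\theta$ and $(\gamma_n)$, a \emph{method} specifies the law of the signals for each initial score $Y_1\in\Y$.

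\subsection{Assumptions on the signals}
Write $\bar y_i=\max_ay_{ia}$ for the top score of player $i$.

\begin{definition}\label{def:consistent}
A method is \emph{consistent} if, for all $\delta,\eps>0$, there is an $M$ with the following property.
For every $Y_1$, with probability at least $1-\eps$, we have for all $i$ and all $m\le n$
\begin{gather}
\Bigl\lVert Y_n-Y_m-\sum_{k=m}^{n-1}\gamma_kv(X_k)\Bigr\rVert\le\delta\tau_n+M,
\label{eq:C1}\tag{C1}\\
\bar Y_{i,n}-\bar Y_{i,m}\ge\sum_{k=m}^{n-1}\gamma_ku_i(X_k)-\delta\tau_n-M.
\label{eq:C2}\tag{C2}
\end{gather}
\end{definition}

By \eqref{eq:C1}, scores track cumulative payoffs up to a sublinear error.
By \eqref{eq:C2}, the top score keeps up with the payoff that the player earns, as it does under exact FTRL.
The following conditions on bias and noise are easier to check.

\begin{definition}\label{def:regular}
A method is \emph{regular} if $\hat v_n=v(X_n)+U_n+b_n$ and the following bounds hold uniformly in $Y_1$.
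\begin{enumerate}[(i)]
\item
Given the past, $U_n$ has mean zero.
Moreover $\E\norm{U_n}^p\le\sigma_n^p$ and $\sum_n(\gamma_n\sigma_n/\tau_{n+1})^p<\infty$ for some $p\in(1,2]$.
\item
For each $\delta>0$ there is an $M$ such that $\sum_{k<n}\gamma_k\norm{b_k}\le\delta\tau_n+M$ for all $n$, almost surely.
\end{enumerate}
It is \emph{noise-free} if the signals are deterministic and $U_n=0$.
\end{definition}

\begin{proposition}\label{prop:regular}
Regular methods are consistent.
\end{proposition}

The assumptions of \cite[Theorem~2]{BM23} are steepness and
\begin{equation}\label{eq:BM}
\gamma_n\propto n^{-\ell_\gamma},\quad
\norm{b_n}=O(n^{-\ell_b}),\quad
\norm{U_n}=O(n^{\ell_\sigma}),
\qquad
\ell_\gamma\in[0,1],\ \ell_b>0,\ \ell_\sigma<\tfrac12.
\end{equation}
Since $\gamma_n/\tau_{n+1}\le1/n$ for nonincreasing steps, these methods are regular with $p=2$.
For suitable parameters they include FTRL, optimistic FTRL, and the bandit algorithms \textsc{EXP3} and \textsc{Tsallis-INF}.
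Definition~\ref{def:regular} also allows noise of infinite variance and arbitrarily slow decay of the bias.

%======================================================================
\section{First results: profitable deviations and ties}

\begin{definition}
Fix a method and a nonempty closed set $\cS\subseteq\X$.
The set is \emph{stochastically stable} if, for every $\eps>0$ and every neighborhood $\mathcal U$ of $\cS$, we have $\mathbb P(X_n\in\mathcal U\text{ for all }n)\ge1-\eps$ whenever $X_1=Q(Y_1)$ is close enough to $\cS$.
It is \emph{stochastically asymptotically stable} if, in addition, $\mathbb P(\dist(X_n,\cS)\to0)\ge1-\eps$ whenever $X_1$ is close enough to $\cS$.
\end{definition}

Stability under a single method already excludes strictly profitable exits.
This is a stochastic counterpart of results in \cite{BS23,ALM26}.

\begin{theorem}\label{thm:skeleton}
Let $\cS$ be stochastically stable under some consistent method.
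If a pure profile $\alpha$ lies in $\cS$ and $u_i(b;\alpha_{-i})>u_i(\alpha)$, then $(b;\alpha_{-i})\in\cS$.
\end{theorem}

The proof is in Appendix~\ref{app:skeleton}.
The strict inequality is needed.

\begin{example}\label{ex:tie}
Two players choose between $a$ and $b$.
Both receive $-1$ at $(b,b)$ and $0$ elsewhere.
They run \textsc{EXP3} as in \cite[Algorithm~3]{BM23}, with $\gamma_n=1$ and exploration rate $\delta_n=n^{-1/4}$.
Thus each player samples an action from $(1-\delta_n)X_{i,n}+\delta_n(\frac12,\frac12)$, and adds to its score the realized payoff divided by the sampling probability.
This method satisfies \eqref{eq:BM} with $\ell_b=\ell_\sigma=1/4$.

Scores change only when $(b,b)$ is sampled, and then both scores of $b$ drop by at least $1$.
This event has conditional probability at least $\delta_n^2/4$, so it occurs infinitely often almost surely.
Hence $X_n\to(a,a)$ monotonically, and $\{(a,a)\}$ is stochastically asymptotically stable.
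It is not club, because deviating to $b$ costs nothing.
\end{example}

The ``only if'' part of \cite[Theorem~2]{BM23} therefore needs an assumption on ties.
In fact no payoff criterion can describe stability under each method separately.
If all payoffs are zero, a vertex is asymptotically stable when $\gamma_n=1$ and the signals favor it by $n^{-1/2}$, but not when they are exact.
For this reason we ask for stability under all consistent methods.

%======================================================================
\section{A characterization of stable sets}

\subsection*{Path-closed sets}
The \emph{gap} of action $a$ of player $i$ is $d_{ia}(y)=\bar y_i-y_{ia}$.
Actions with gap zero are \emph{leaders}.
For $H\subseteq\A$, define the \emph{depth}
\[
g_H(y)=\min_{\beta\notin H}\ \max_i\ d_{i\beta_i}(y),
\qquad g_\A\equiv\infty.
\]
Then $g_H(y)>0$ exactly when every profile of leaders belongs to $H$.

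\begin{definition}\label{def:path}
A \emph{leader path} consists of a Lipschitz map $y\colon[0,T]\to\Y$ and a measurable map $\mu\colon[0,T]\to\Delta(\A)$ such that, for almost every $t$:
\begin{enumerate}[(i)]
\item $\dot y(t)=v(\mu(t))$;
\item $\mu(t)$ is supported on profiles of leaders of $y(t)$;
\item every leader $a$ of every player $i$ is a better reply to $\mu(t)$, that is, $v_{ia}(\mu(t))\ge u_i(\mu(t))$.
\end{enumerate}
A nonempty set $H\subseteq\A$ is \emph{path-closed} if there is a $c>0$ such that every leader path satisfies
\begin{equation}\label{eq:PC}\tag{PC}
g_H(y(0))>0\quad\Longrightarrow\quad g_H(y(t))\ge ct\ \text{ for all }t\in[0,T].
\end{equation}
\end{definition}

A nonnegative function has derivative zero at each interior zero where it is differentiable.
So, at almost every time, all leaders of player $i$ earn $\frac{d}{dt}\bar y_i$, and (iii) says that
\begin{equation}\label{eq:top}
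\tfrac{d}{dt}\bar y_i\ge u_i(\mu).
\end{equation}
When $\mu(t)$ is a product distribution, this holds with equality.
We call such paths \emph{independent}.
They are the paths of continuous-time fictitious play with arbitrary initial scores.
Definition~\ref{def:path} involves only the payoffs of the game.

\begin{theorem}\label{thm:main}
Fix a steep regularizer and a sequence of step sizes.
For a nonempty closed set $\cS\subseteq\X$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\cS$ is stochastically asymptotically stable under every consistent method.
\item $\cS$ is stochastically stable under every consistent method.
\item $\cS=\spn(H)$ for a path-closed set $H\subseteq\A$.
\end{enumerate}
In two-player games they are also equivalent to:
\begin{enumerate}[\upshape(a),start=4]
\item $\cS$ is stochastically stable under every noise-free regular method.
\end{enumerate}
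The minimal sets with property \textup{(a)} are the spans of the minimal path-closed sets, and they are pairwise disjoint.
\end{theorem}

For the rate of convergence we use the function $\varphi$ of \cite{BM23}.
It equals $(\theta')^{-1}(z)$ for $\theta'(0^+)<z\le\theta'(1)$, and $0$ for $z\le\theta'(0^+)$.

\begin{theorem}\label{thm:rate}
Let $H\ne\A$ be path-closed.
There is a $c'>0$, depending only on the game and on $H$, with the following property.
For every consistent method, steep or not, and every $\eps>0$, there is an $R_0$ such that $g_H(Y_1)\ge R_0$ implies
\[
\mathbb P\bigl(g_H(Y_n)\ge c'(g_H(Y_1)+\tau_n)\text{ for all }n\bigr)\ge1-\eps.
\]
On this event,
$\dist(X_n,\spn H)\le2\sum_i|\A_i|\cdot\varphi\bigl(\theta'(1)-c'g_H(Y_1)-c'\tau_n\bigr)$.
\end{theorem}

The bound is $O(e^{-c'\tau_n})$ for exponential weights and $O(\tau_n^{-2})$ for $\theta(z)=-4\sqrt z$.
For non-steep regularizers it vanishes after finitely many steps.

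\begin{proof}[Proof sketch]
When time and scores are divided by a large number, a consistent method is close to a leader path.
By \eqref{eq:PC}, the depth then doubles in a time proportional to its current value, and iterating gives Theorem~\ref{thm:rate}.
Conversely, one bounded error can move the players anywhere within a face, so a set satisfying (b) is a union of faces.
If \eqref{eq:PC} fails, a consistent method can follow the offending paths and then cancel the remaining depth with a sublinear error.
A volume argument shows that the union of faces is a span.
The full proofs are in Appendix~\ref{app:main}.
\end{proof}

\subsection*{Three classes of path-closed sets}
The following results are proved in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:faces}
Path-closed sets are club, and club product sets are path-closed.
Hence, for a steep regularizer, a face is stochastically asymptotically stable under every consistent method if and only if it is club.
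In games without ties, this equivalence holds for each consistent method separately.
\end{corollary}

\begin{corollary}\label{cor:LP}
Let $H\ne\varnothing$.
Suppose that, for every $\mu\in\Delta(H)$ and every $\beta\notin H$, some player $i$ has $v_{i\beta_i}(\mu)<u_i(\mu)$.
Then $H$ is path-closed.
\end{corollary}

By the minimax theorem, this hypothesis says that each $\beta\notin H$ admits a probability vector $\lambda^\beta$ on the players with
\begin{equation}\label{eq:LP}
\sum_i\lambda^\beta_i\,[u_i(\alpha)-u_i(\beta_i;\alpha_{-i})]>0
\qquad\text{for all }\alpha\in H.
\end{equation}
This is one linear program for each $\beta$.
Equal weights give the strict form of resilience to aggregate deviations \cite{ALM26}, and unequal weights cover more sets.
For example, in a $2\times2$ game, let $H=\A\setminus\{(b,b)\}$ be club, and let the two deviations from $(a,a)$ gain $2$ and $-1$.
Then \eqref{eq:LP} holds with weights $(\frac14,\frac34)$ and fails with equal weights.

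A \emph{club cycle} is a set of distinct profiles $\alpha^1,\dots,\alpha^K$ such that the only weakly profitable unilateral deviation from $\alpha^k$ leads to $\alpha^{k+1}$, with indices modulo $K$.
Club cycles with $K\le4$ are product sets, so Corollary~\ref{cor:faces} covers them.

\begin{corollary}\label{cor:cycles}
Every club cycle with $K\ge5$ is path-closed.
Its span is therefore stochastically asymptotically stable under every consistent method with a steep regularizer.
\end{corollary}

\subsection*{There is no finite test}
Each of these three conditions can be checked in finite time, whereas \eqref{eq:PC} involves infinitely many paths.
One would like an exact criterion of the first kind, but none exists.

\begin{theorem}\label{thm:undec}
No algorithm decides, given a finite game with rational payoffs and a set $H\subseteq\A$, whether $H$ is path-closed.
Likewise, no algorithm decides whether $\spn(H)$ is stochastically asymptotically stable under all methods with a steep regularizer that satisfy \eqref{eq:BM}.
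\end{theorem}

\begin{proof}[Proof sketch]
From a Turing machine we build a game in which a path that fails to gain depth must, when read backwards, simulate the machine for many steps.
If the machine halts from every configuration, then $H$ is path-closed.
Otherwise an infinite run yields a trajectory of exponential weights with unbiased noise that leaves a neighborhood of $\spn(H)$.
See Appendix~\ref{app:undec}.
\end{proof}

%======================================================================
\section{Discussion and open questions}

The proof of Theorem~\ref{thm:rate} gives two further results.
It applies without change to the continuous-time dynamics $\dot y=v(Q(y))$, which satisfy the integral forms of \eqref{eq:C1} and \eqref{eq:C2} with a bounded error.
Also, \eqref{eq:C2} serves only to give limit paths property (iii).
With two players, one can obtain (iii) instead by replacing $\mu$ with the product of its marginals.
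So \eqref{eq:C1} alone suffices there.
This covers optimistic FTRL with a constant step size, whose bias telescopes but need not vanish.

Two questions remain open.
First, with three or more players, the destabilizing method that we construct is consistent but need not be regular.
For stability under all regular methods, we show that \eqref{eq:PC} is sufficient along all leader paths and necessary along independent ones.
We do not know the exact criterion for that class.
Second, Theorem~\ref{thm:undec} concerns stability under a class of methods, in games with ties and arbitrarily many players.
It does not settle decidability for two-player games, or for one fixed noise-free dynamics such as the replicator.

%======================================================================
\appendix
\numberwithin{equation}{section}

\section{Auxiliary results}

\subsection{Choice maps}
Put $D=\max_i(\max h_i-\min h_i)$.
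For $x\in\X$, define $\xi^x\in\Y$ by $\xi^x_{ia}=\theta'(x_{ia})$ if $x_{ia}>0$, and $\xi^x_{ia}=0$ otherwise.
The next lemma is standard; compare \cite[Appendices A and D]{BM23}.

\begin{lemma}\label{lem:choice}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item $\sum_aQ_{ia}(y)\,d_{ia}(y)\le D$.
\item If $Q_{ia}(y)>0$, which is always the case for steep $\theta$, then
\[
\theta'(1/|\A_i|)-d_{ia}(y)\le\theta'(Q_{ia}(y))\le\theta'(1)-d_{ia}(y).
\]
\item Suppose that the actions used by $x$ are leaders of $y^k$ for all $k$, and that all other gaps of $y^k$ tend to infinity.
Then $Q(\xi^x+y^k)\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compare the objective in \eqref{eq:RL} at $Q_i(y)$ with its value at a leader.

For (b), the first-order conditions say that $y_{ia}-\theta'(Q_{ia}(y))$ is constant on the support of $Q_i(y)$, and that the support is full when $\theta$ is steep.
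Exchanging two coordinates shows that a leader has maximal probability, hence probability in $[1/|\A_i|,1]$.

For (c), normalize $\bar y^k_i=0$.
By (a), a limit point $x'$ of $Q(\xi^x+y^k)$ uses only actions used by $x$.
Since $y^k\le0$ and $\langle y^k_i,x_i\rangle=0$, optimality gives
$\langle\xi^x_i,x'_i\rangle-h_i(x'_i)\ge\langle\xi^x_i,x_i\rangle-h_i(x_i)$.
By the first-order conditions, $x_i$ is the unique maximizer of this function among such strategies.
So $x'=x$.
\end{proof}

Lowering the coordinates of $\xi^x$ outside the support of $x$ by a large constant, we deduce from (c) that, for all $x\in\X$ and $\delta>0$, there is a $\xi\in\Y$ with
\begin{equation}\label{eq:offset}
\norm{v(Q(\xi+y))-v(x)}\le\delta
\quad\text{whenever the actions used by $x$ are leaders of $y$.}
\end{equation}

\subsection{Depth}
We extend the depth to any nonempty union of faces $\cS\ne\X$ by
\[
g(y)=g_\cS(y)=\min_{F\not\subseteq\cS}\ \max_{i,\ a\in F_i}d_{ia}(y),
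\]
where $F$ ranges over faces.
If $\cS=\spn(H)$, then $g_\cS=g_H$.
We call $\cS$ path-closed if \eqref{eq:PC} holds for $g_\cS$.
The function $g$ is $2$-Lipschitz and positively homogeneous.
Leader paths are invariant under the scaling $(y(t),\mu(t))\mapsto(Ry(t/R),\mu(t/R))$.

\begin{lemma}\label{lem:depth}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $g(y)>0$, then $\dist(Q(y),\cS)\le2\sum_i|\A_i|\cdot\varphi(\theta'(1)-g(y))$, which tends to $0$ as $g(y)\to\infty$.
\item If $\theta$ is steep, then $\inf\{\dist(Q(y),\cS):g(y)\le r\}>0$ for every $r\ge0$.
\item For every $y$ there is a $y'$ with $g(y')=0$ and $\norm{y'-y}\le g(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The actions with gap less than $g(y)$ span a face contained in $\cS$, and Lemma~\ref{lem:choice}(b) bounds the probabilities of the others.
This gives (a).
Now let $F$ attain the minimum that defines $g(y)$.
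If $\theta$ is steep and $g(y)\le r$, then Lemma~\ref{lem:choice}(b) bounds from below the probability of every action used by $F$.
Each point of $\cS$ gives probability zero to one of these actions, since otherwise a face of $\cS$ would contain $F$.
This gives (b).
For (c), raise the actions used by $F$ to the top score.
\end{proof}

\subsection{A uniform law of large numbers}

\begin{lemma}\label{lem:LLN}
Let $\chi_k$ be real martingale differences with $\E|\chi_k|^p\le\sigma_k^p$, where $p\in(1,2]$ and $\sum_k(\gamma_k\sigma_k/\tau_{k+1})^p<\infty$.
For all $\delta,\eps>0$ there is an $M$, depending only on $\delta,\eps,p,(\gamma_k),(\sigma_k)$, such that
\[
\mathbb P\Bigl(\Bigl|\sum_{k=m}^{n-1}\gamma_k\chi_k\Bigr|\le\delta\tau_n+M\text{ for all }m\le n\Bigr)\ge1-\eps.
\]
This applies in particular to uniformly bounded martingale differences.
\end{lemma}

\begin{proof}
Put $w_k=\delta\tau_{k+1}+M$ and $W_n=\sum_{k<n}\gamma_k\chi_k/w_k$.
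Since $p\le2$, the Burkholder--Davis--Gundy inequality gives
$\E\sup_n|W_n|^p\le C_p\sum_k(\gamma_k\sigma_k/w_k)^p$.
The right side tends to $0$ as $M\to\infty$, by dominated convergence.
So for large $M$ we have $\sup_n|W_n|\le1/4$ with probability at least $1-\eps$.
On this event, summation by parts gives $|\sum_{k<n}\gamma_k\chi_k|\le(\delta\tau_n+M)/2$ for all $n$, and the bound follows.
The last assertion holds because $\sum_k\gamma_k^2/\tau_{k+1}^2\le\gmax\sum_k\gamma_k/\tau_{k+1}^2\le2\gmax/\gamma_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Lemma~\ref{lem:LLN}, applied to the coordinates of $U_k$, and the bound on the bias give \eqref{eq:C1}.
Let $h_i^*(y_i)$ be the maximum value in \eqref{eq:RL}.
Using $X_{i,k}$ as a candidate in this maximum, we get
\[
h_i^*(Y_{i,k+1})-h_i^*(Y_{i,k})\ge\gamma_k\langle\hat v_{i,k},X_{i,k}\rangle
=\gamma_ku_i(X_k)+\gamma_k\langle U_{i,k}+b_{i,k},X_{i,k}\rangle.
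\]
The function $h_i^*(y_i)-\bar y_i$ takes values in an interval of length $D$.
Summing over $k$ and applying Lemma~\ref{lem:LLN} to $\langle U_{i,k},X_{i,k}\rangle$ gives \eqref{eq:C2}.
\end{proof}

%======================================================================
\section{Proof of Theorem~\ref{thm:skeleton}}\label{app:skeleton}

Let $\beta=(b;\alpha_{-i})$, $\lambda=u_i(\beta)-u_i(\alpha)>0$ and $T=4/\lambda$.
Give initial score $0$ to the actions of $\alpha$, score $-R$ to $b$, and score $-(2GT+3)R$ to the remaining actions.
By Lemma~\ref{lem:choice}(a), $X_1\to\alpha$ as $R\to\infty$.

Apply \eqref{eq:C1} with $\delta=1/(8T)$ and $\eps=1/2$.
For large $R$, with probability at least $1/2$, the error in \eqref{eq:C1} is at most $R/4$ as long as $\tau_n\le TR$.
During that time each remaining action has gap at least $R$.
So the opponents of $i$ play within $O(1/R)$ of $\alpha_{-i}$, and $v_{ib}(X_n)-v_{i\alpha_i}(X_n)\ge3\lambda/4$.
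At the last $n$ with $\tau_n\le TR$, we get
\[
Y_{ib,n}-Y_{i\alpha_i,n}\ge-R+\tfrac34\lambda(TR-\gmax)-R/2\ge R.
\]
Thus $X_n$ is within $O(1/R)$ of $\beta$ with probability at least $1/2$.
Since $\cS$ is closed and stochastically stable, $\beta\in\cS$.
\qed

%======================================================================
\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rate}}\label{app:main}

The case $\cS=\X$ is trivial, and we exclude it.

\subsection{Path-closedness implies stability}
A \emph{$\delta$-path} is a measurable pair $(y,\mu)$ on $[0,T]$ such that, for all $i$ and all $s\le t$,
\begin{equation}\label{eq:delta}
\begin{gathered}
\Bigl\lVert y(t)-y(s)-\int_s^tv(\mu)\Bigr\rVert\le\delta,
\qquad
\bar y_i(t)-\bar y_i(s)\ge\int_s^tu_i(\mu)-\delta,\\
\sum_\alpha\mu_\alpha(t)\,d_{i\alpha_i}(y(t))\le\delta.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:double}
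Let $\cS$ be a path-closed union of faces.
There are $T,\kappa,\delta>0$ such that every $\delta$-path on $[0,T]$ with $g(y(0))\ge1$ satisfies $g(y(t))\ge\kappa$ for all $t$, and $g(y(T))\ge2$.
\end{lemma}

\begin{proof}
Let $c$ be as in \eqref{eq:PC}, and put $T=3/c$ and $2\kappa=c/(c+2G)$.
A leader path with $g(y(0))\ge1$ satisfies
\begin{equation}\label{eq:exact}
g(y(t))\ge\max\{ct,\,1-2Gt\}\ge2\kappa,
\qquad g(y(T))\ge3.
\end{equation}
Suppose that the conclusion fails for $\delta_k$-paths $(y^k,\mu^k)$, where $1\ge\delta_k\to0$.
Adding a constant to each player's scores, we may assume $\bar y^k_i(0)=0$.

We first make the initial scores bounded.
Put $B=2GT+5$.
If $y^k_{ia}(0)<-B$, add to this coordinate, at all times, the constant that makes its initial value $-B$.
Each coordinate moves by at most $GT+1$ on $[0,T]$, so a modified coordinate has gap at least $3$ throughout.
The modification therefore preserves the top scores and $\min\{g,3\}$, and it does not increase any gap.
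So we still have $\delta_k$-paths that start at depth at least $1$ and violate the conclusion.

Along a subsequence, $y^k(0)$ converges and $\mu^k$ converges weak-$*$ to some $\mu\colon[0,T]\to\Delta(\A)$.
By the first inequality in \eqref{eq:delta}, $y^k$ converges uniformly to a path $y$ with $\dot y=v(\mu)$.
The second inequality gives \eqref{eq:top}.
Integrating the third gives $\int_0^T\sum_\alpha\mu_\alpha d_{i\alpha_i}(y)=0$.
So $(y,\mu)$ is a leader path with $g(y(0))\ge1$.
By \eqref{eq:exact} and uniform convergence, $y^k$ satisfies the conclusion for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $T,\kappa,\delta$ from Lemma~\ref{lem:double}.
Apply Definition~\ref{def:consistent} with $\delta/(4T)$ and $\eps$, and work on the resulting event.
Put $R=g(Y_1)$, $R_k=2^kR$ and $t_k=T(R_k-R)$, so that $t_{k+1}-t_k=TR_k$.
Let $Y(t)=Y_n$ and $X(t)=X_n$ for $t\in[\tau_n,\tau_{n+1})$, and define
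\[
y^k(s)=Y(t_k+R_ks)/R_k,\qquad\mu^k(s)=X(t_k+R_ks),\qquad s\in[0,T].
\]
By \eqref{eq:C1} and \eqref{eq:C2}, the first two inequalities in \eqref{eq:delta} hold with error at most
\[
\frac{\delta t_{k+1}/(4T)+M+2G\gmax}{R_k}\le\frac\delta2+\frac{M+2G\gmax}{R}.
\]
By Lemma~\ref{lem:choice}(a), the third holds with error $D/R$.
So if $R$ is large enough, all the pairs $(y^k,\mu^k)$ are $\delta$-paths.

By induction, Lemma~\ref{lem:double} gives $g(Y(t_k))\ge R_k$, and $g(Y(t))\ge\kappa R_k$ on $[t_k,t_{k+1}]$.
On this interval $R+t\le(1+2T)R_k$.
The first claim follows with $c'=\kappa/(1+2T)$, and the second follows from Lemma~\ref{lem:depth}(a).
\end{proof}

\subsection{Stability implies path-closedness}
In the next three lemmas the regularizer is steep.

\begin{lemma}\label{lem:union}
A closed set $\cS$ that is stochastically stable under every noise-free regular method is a union of faces.
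\end{lemma}

\begin{proof}
Let $x\in\cS$, and let $x'$ have the same support.
Consider the method that sets $Y_2=Y_1+\xi^{x'}-\xi^x$ and uses exact signals $\hat v_n=v(X_n)$ afterwards.
It makes a single bounded error, so it is regular.
Let $y^R$ equal $0$ on the actions used by $x$ and $-R$ elsewhere, and start from $Y_1=\xi^x+y^R$.
By Lemma~\ref{lem:choice}(c), $X_1\to x$ and $X_2\to x'$ as $R\to\infty$.
Hence $x'\in\cS$.
Taking closures, $\cS$ contains the smallest face that contains $x$.
\end{proof}

Now let $\cS$ be a union of faces that is not path-closed.
For each $j\ge1$ there is a leader path $(y^j,\mu^j)$ on an interval $[0,T_j]$ with
\begin{equation}\label{eq:bad}
g(y^j(0))>0,\qquad g(y^j(T_j))<T_j/j.
\end{equation}
By Lemma~\ref{lem:depth}(a,b), $\cS$ is not stochastically stable under a method that reaches depth zero almost surely from initial scores of arbitrarily large depth.
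We construct such methods.

\begin{lemma}\label{lem:realize}
If a union of faces is not path-closed, then it is not stochastically stable under some consistent method.
\end{lemma}

\begin{proof}
Rescale the paths in \eqref{eq:bad} so that $T_j\ge\gmax$ and $g(y^j(0))$ increases strictly to infinity.
The method uses exact signals unless $Y_1=y^j(0)$ for some $j$.
In that case, let $n_j$ be the last index with $\tau_{n_j}\le T_j$.
For $n<n_j$, let $\mu_n$ be the average of $\mu^j$ over $[\tau_n,\tau_{n+1}]$, and draw independent profiles $\alpha_n\sim\mu_n$.
Choose the signals so that
\[
Y_n=y^j(\tau_n)+\sqrt{\tau_n}\,\mathbf 1_{\alpha_n}\qquad(n<n_j),
\]
where $\mathbf 1_\alpha\in\Y$ is the indicator of the actions of $\alpha$.
By Lemma~\ref{lem:depth}(c), we can choose $Y_{n_j}$ with depth zero and
\begin{equation}\label{eq:push}
\norm{Y_{n_j}-y^j(\tau_{n_j})}\le g(y^j(\tau_{n_j}))\le\tau_{n_j}/j+(2G+1)\gmax.
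\end{equation}
From stage $n_j$ on, the signals are exact.
It remains to check consistency, uniformly in $j$.

For $m\le n\le n_j$, Definition~\ref{def:path} and \eqref{eq:top} give
\[
y^j(\tau_n)-y^j(\tau_m)=\sum_{k=m}^{n-1}\gamma_kv(\mu_k),
\qquad
\bar y^j_i(\tau_n)-\bar y^j_i(\tau_m)\ge\sum_{k=m}^{n-1}\gamma_ku_i(\mu_k).
\]
We obtain \eqref{eq:C1} and \eqref{eq:C2} from these by three substitutions.
For any $\delta>0$, each costs at most $\delta\tau_n+M$ with $M$ independent of $j$.
\begin{itemize}
\item
Replace $y^j(\tau_\cdot)$ by $Y_\cdot$.
At each endpoint the error is at most $\sqrt{\tau_n}$ or the bound \eqref{eq:push}.
The finitely many $j$ with $j<2/\delta$ are absorbed in $M$.
\item
Replace $\mu_k$ by $\alpha_k$.
The errors are bounded martingale differences, so the bound holds with probability at least $1-\eps$ by Lemma~\ref{lem:LLN}.
\item
Replace $\alpha_k$ by $X_k$.
Almost surely, the actions of $\alpha_k$ lead at some time in $[\tau_k,\tau_{k+1}]$, so their gaps in $y^j(\tau_k)$ are at most $2G\gmax$.
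All other actions therefore have gap at least $\sqrt{\tau_k}-2G\gmax$ in $Y_k$.
By Lemma~\ref{lem:choice}(a), $\dist(X_k,\alpha_k)\to0$ uniformly in $j$.
\end{itemize}
On stretches with exact signals, the proof of Proposition~\ref{prop:regular} gives \eqref{eq:C1} and \eqref{eq:C2} with error at most $D$.
For $m<n_j<n$ we add the two estimates.
\end{proof}

For independent paths, a much milder perturbation is enough.

\begin{lemma}\label{lem:mild}
If the paths in \eqref{eq:bad} can be chosen independent, then $\cS$ is not stochastically stable under some noise-free regular method.
\end{lemma}

\begin{proof}
Fix $j$, put $\delta=1/j$, and write $(y,x)$ and $T$ for the $j$-th path and its length.
We construct a finite sequence $Y_1,\dots,Y_n$ with $g(Y_1)$ as large as we wish, $g(Y_n)=0$, and
\begin{equation}\label{eq:run}
\sum_{k<l}\norm{Y_{k+1}-Y_k-\gamma_kv(Q(Y_k))}\le4\delta\tau_l\qquad\text{for all }l\le n.
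\end{equation}
This is enough.
Choose one sequence for each $j$, with initial depths increasing strictly to infinity.
Let the method follow the $j$-th sequence when started at its first point, and use exact signals in all other situations.
For any given tolerance, Definition~\ref{def:regular}(ii) holds with $M=0$ for all but finitely many $j$, and the other sequences have finite total error.
So the method is regular.

\emph{Step 1: an affine start.}
Choose a small $t_0>0$ at which $y$ and all $\bar y_i$ are differentiable and conditions (i) and (ii) of Definition~\ref{def:path} hold.
Take it so small that $g(y(t_0))>0$ and $g(y(T))<\delta(T-t_0)$.
At $t_0$, all leaders of a player have the same velocity.
Discard the path before $t_0$, and extend it backwards with constant play $x(t_0)$ for a short time $t_1$, during which the leaders do not change.
After shifting time, the path still satisfies \eqref{eq:bad}, and both $x$ and the leaders are constant on $[0,t_1]$.

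\emph{Step 2: turning near-ties into ties.}
For $\eta>0$, put
\[
\tilde y_{ia}=\bar y_i-\max\{d_{ia}(y)-\eta,\,0\}.
\]
The derivatives of $\tilde y_{ia}$ and $y_{ia}$ agree almost everywhere outside $\{0<d_{ia}(y)\le\eta\}$, whose measure tends to $0$ with $\eta$.
Partition $[0,T]$ into $[0,t_1]$ and finitely many intervals of length at most $\eta/(2G+1)$.
For each interval $I$, let $x_I\in\X$ be the average of $x$ over $I$, taken player by player.
An action used by $x_I$ is a leader of $y$ at some time in $I$.
Its gap is then at most $\eta$ on all of $I$, so it is a leader of $\tilde y$ on all of $I$.

Put $e(t)=\norm{\frac{d}{dt}\tilde y(t)-v(x_I)}$ for $t\in I$.
As $\eta\to0$, the step function with values $x_I$ converges to $x$ in $L^1$.
So for small $\eta$ we have
\[
e=0\text{ a.e.\ on }[0,t_1],\qquad\int_0^Te\le\delta t_1,\qquad g(\tilde y(0))>0,\qquad g(\tilde y(T))<\delta T.
\]

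\emph{Step 3: discretization.}
Let $\xi_I$ satisfy \eqref{eq:offset} for $x_I$.
For large $R$, let $n$ be the last index with $\tau_n\le RT$, and set
\[
Y_k=R\,\tilde y(\tau_k/R)+\xi_I\qquad\text{when }\tau_k/R\in I.
\]
Then $g(Y_1)\to\infty$ as $R\to\infty$.
A step within one interval contributes at most $\delta\gamma_k+R\int_{\tau_k/R}^{\tau_{k+1}/R}e$ to \eqref{eq:run}.
The steps that change interval contribute a total that is bounded independently of $R$, and they have $\tau_{k+1}\ge Rt_1$.
So the sum in \eqref{eq:run} is at most $\delta\tau_l$ if $\tau_l<Rt_1$.
Otherwise it is at most $\delta\tau_l+\delta Rt_1+O(1)\le3\delta\tau_l$.
Finally, $g(Y_n)\le Rg(\tilde y(T))+O(1)\le\delta\tau_n$ for large $R$.
By Lemma~\ref{lem:depth}(c), we can move $Y_n$ to depth zero at a further cost of at most $\delta\tau_n$.
\end{proof}

\begin{lemma}\label{lem:full}
A path-closed union of faces $\cS$ is the span of the set of its vertices.
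\end{lemma}

\begin{proof}
Otherwise there is a minimal face $F\not\subseteq\cS$ whose vertices all lie in $\cS$.
It has positive dimension, and its relative boundary $\partial F$ lies in $\cS$.
Restrict the game to $F$.
In the restricted game, $|y|:=g_{\partial F}(y)$ is the largest gap.
This is a norm on the space $\Y'$ of scores modulo the addition of a constant for each player, and $\dim\Y'=\dim F\ge1$.

A leader path of the restricted game extends to one of the full game if we give the other actions low enough initial scores.
For low enough scores, $g_\cS=|y|$ along the extension.
So $\partial F$ is path-closed in the restricted game, and Lemma~\ref{lem:double} provides $T$ and $\delta$ for it.

Consider the flow of $\dot y=v(\Lambda(y))$ on $\Y'$, where $\Lambda$ is the choice map of exponential weights.
It preserves volume, because $v_i(\Lambda(y))$ does not depend on $y_i$.
Along its trajectories, $\frac{d}{dt}\log\sum_ae^{y_{ia}}=u_i(\Lambda(y))$.
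With Lemma~\ref{lem:choice}(a), this shows that $(y(Rt)/R,\Lambda(y(Rt)))$ is a $\delta$-path for every trajectory, once $R$ is large.
So the time-$RT$ map sends $\{|y|\ge R\}$ into $\{|y|\ge2R\}$.
The preimage of the ball $\{|y|<2R\}$ then lies in the ball $\{|y|<R\}$, which contradicts the conservation of volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (c).
By Lemma~\ref{lem:depth}(b), $g(Y_1)$ is large when $X_1$ is close to $\cS$, so Theorem~\ref{thm:rate} gives (a).
Clearly (a) implies (b), and (b) implies (d) by Proposition~\ref{prop:regular}.
Lemmas~\ref{lem:union}, \ref{lem:realize} and~\ref{lem:full} show that (b) implies (c).

With two players, $v(\mu)$ depends only on the marginals of $\mu$.
Replacing $\mu$ by their product turns any leader path into an independent one with the same scores.
So (d) implies (c) by Lemmas~\ref{lem:union}, \ref{lem:mild} and~\ref{lem:full}.

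Finally, $\spn(H)\subseteq\spn(H')$ if and only if $H\subseteq H'$, which identifies the minimal sets.
Since $g_{H\cap H'}=\min\{g_H,g_{H'}\}$, a nonempty intersection of path-closed sets is path-closed.
So distinct minimal path-closed sets are disjoint, and so are their spans.
\end{proof}

%======================================================================
\section{Proof of Corollaries~\ref{cor:faces}--\ref{cor:cycles}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:LP}]
We may assume $H\ne\A$.
Let $c>0$ be the smallest value of the left side of \eqref{eq:LP} over $\alpha\in H$ and $\beta\notin H$.
Consider a leader path with $g_H(y(0))>0$.
As long as $g_H(y)>0$, the play $\mu$ is supported on $H$, so \eqref{eq:top} gives
\[
\frac{d}{dt}\sum_i\lambda_i^\beta d_{i\beta_i}(y)\ge\sum_i\lambda^\beta_i[u_i(\mu)-v_{i\beta_i}(\mu)]\ge c
\qquad\text{for all }\beta\notin H.
\]
A maximum is at least an average, so $g_H(y(t))\ge ct$ up to the first zero of $g_H(y)$.
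By continuity there is no such zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
Suppose that a deviation from $\alpha\in H$ to $(b;\alpha_{-i})\notin H$ gains $\lambda\ge0$.
Let $T=1/\lambda$ if $\lambda>0$, and let $T$ be arbitrarily large otherwise.
Start the actions of $\alpha$ at $0$, the action $b$ at $-1$, and all others below $-2GT$.
Constant play of $\alpha$ is then a leader path on $[0,T]$, with $g_H(y(0))>0$ and $g_H(y(T))\le1-\lambda T$.
So $H$ is not path-closed.

Conversely, let $H=\prod_iH_i$ be club and let $\beta\notin H$.
Then \eqref{eq:LP} holds with all the weight on a player $i$ with $\beta_i\notin H_i$, so $H$ is path-closed.
The remaining claims follow from Theorems~\ref{thm:main} and~\ref{thm:skeleton}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Let $H$ be the cycle.
We treat the action sets of different players as disjoint.
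The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on the game.
Let $a_k$ be the action adopted in the move $\alpha^k\to\alpha^{k+1}$, let $r_{k+1}$ be the action dropped, and let $\lambda_k$ be the mover's gain.
We have $\lambda_k>0$, since the reverse move is costly.

Two profiles of $H$ that differ in one player's action must be consecutive, since one of the two deviations between them is weakly profitable.
As $K\ge5$, this has two consequences.
First, $\spn(H)$ contains no triangle or square, so it consists of the $K$ edges of the cycle.
Second, $a_{k+1}\ne r_k$, since otherwise $\alpha^{k-1}$ and $\alpha^{k+2}$ would differ in at most one player's action.

Consider a leader path while $g_H>0$.
When its leaders span the edge from $\alpha^k$ to $\alpha^{k+1}$, the difference of the two tied scores changes at rate $\lambda_k$, so the tie breaks at once in favor of $\alpha^{k+1}$.
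After relabeling, the path thus goes through phases $k=1,2,\dots$ in which it plays $\alpha^k$.
In phase $k$, the gap of $a_k$ decreases at rate $\lambda_k$, and the gap of $r_k$ increases at rate $\lambda_{k-1}$.
We call the other unplayed actions \emph{idle}; their gaps increase at positive rates.
Let $t_k>0$ be the full duration of phase $k$, extending the path if necessary, and put $t_0=0$.

The gaps of $a_k$ and of the idle actions of phase $k$ all increase during phase $k-1$.
In particular $t_k\gtrsim t_{k-1}$.
A profile outside $H$ uses an idle action, or both $a_k$ and $r_k$.
So at time $s\in[0,t_k]$ into phase $k$,
\[
g_H\gtrsim\min\bigl\{t_{k-1}+s,\ \max\{t_k-s,\,s\}\bigr\}\gtrsim t_{k-1}+s.
\]
The depth therefore stays positive from one phase to the next.
To prove \eqref{eq:PC}, it suffices to show that
\begin{equation}\label{eq:geom}
t_1+\dots+t_k\lesssim t_k,
\end{equation}
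which also shows that the phases cannot accumulate in finite time.

For $k>K$, consider the actions that occur in $H$, are not played in $\alpha^k$, and differ from $r_k$.
Their number $q$ does not depend on $k$.
Let $\Pi_k$ be the product of their gaps at the start of phase $k$.
Each of them was played in one of the last $K$ phases, and its gap increased throughout phase $k-1$.
So each gap is $\asymp t_{k-1}$.
One of the gaps is $\lambda_kt_k$, so they are all $\asymp t_k$, and $\Pi_k\asymp t_k^q$.

In passing from $\Pi_k$ to $\Pi_{k+1}$, the factor $\lambda_kt_k$ of $a_k$ is replaced by the factor $\lambda_{k-1}t_k$ of $r_k$.
Every other factor belongs to an idle action, and is multiplied by at least $1+\eta$ for a constant $\eta>0$.
There is at least one such factor, that of $a_{k+1}$.
Hence
\[
\lambda_k\Pi_{k+1}\ge(1+\eta)\lambda_{k-1}\Pi_k.
\]
It follows that $t_j\lesssim(1+\eta)^{-(k-j)/q}\,t_k$ for $K<j\le k$.
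The first $K$ phases are covered by $t_j\lesssim t_{j+1}$, and \eqref{eq:geom} follows.
\end{proof}

%======================================================================
\section{Proof of Theorem~\ref{thm:undec}}\label{app:undec}

A Turing machine is \emph{immortal} if it runs forever from some configuration, where both the state and the two-sided infinite tape are arbitrary.
Otherwise it is \emph{mortal}.
Hooper \cite{Hoo66} proved that immortality is undecidable.
From a machine with at least one instruction, we compute a game and a set $H$ with two properties:
\begin{enumerate}[(I)]
\item If the machine is mortal, then $H$ is path-closed.
\item If it is immortal, then $\spn(H)$ is not stochastically stable under some exponential weights method with $\gamma_n=1$, $b_n=0$ and $\norm{U_n}\le n^{1/4}$.
\end{enumerate}
Methods satisfying \eqref{eq:BM} are consistent, so both claims of Theorem~\ref{thm:undec} then follow from Theorem~\ref{thm:main}.

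\subsection{From machines to affine maps}
Let the tape symbols be $0,\dots,w-1$.
For a symbol $\sigma$, put $\psi_\sigma(z)=(2\sigma+z)/(2w)$ and $I_\sigma=\psi_\sigma([0,1])$.
These closed intervals are disjoint.
We encode each half of the tape as a stack in $[0,1]$, on which $\psi_\sigma$ pushes the symbol $\sigma$.

Form a directed graph whose nodes are the triples $(q,\sigma,k)$ of a state, a scanned symbol and a residue $k$ modulo $3$.
Suppose that the instruction for $(q,\sigma)$ writes $\rho$, moves right and enters state $q'$.
For each symbol $\sigma'$, add an edge $e$ from $(q,\sigma,k)$ to $(q',\sigma',k+1)$, and attach to it a rectangle and an affine map:
\[
B_e=[0,1]\times I_{\sigma'},
\qquad
f_e(p_1,p_2)=\bigl(\psi_\rho(p_1),\,\psi_{\sigma'}^{-1}(p_2)\bigr).
\]
For left moves, exchange the two coordinates.
Because of the residue $k$, the graph has no loops, and no two edges have the same unordered pair of endpoints.

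A \emph{run} is a walk $e_0,e_1,\dots$ with points $p^r\in B_{e_r}$ such that $p^{r+1}=f_{e_r}(p^r)$.
An infinite computation gives an infinite run, by encoding a half-tape $\sigma_1\sigma_2\cdots$ as $\lim_n\psi_{\sigma_1}\circ\dots\circ\psi_{\sigma_n}(0)$.
Conversely, every run describes a computation.
Indeed, the $I_\sigma$ are disjoint, so each pop returns the symbol of the matching push, and the unmatched pops define the initial tape.
By compactness of the set of configurations, the machine is immortal if it has arbitrarily long runs.

\subsection{From affine maps to constrained motion}
Let $V$ be the direct sum of one copy of $\R^3$ for each node.
We call these copies \emph{blocks}, and the first coordinate of a block its \emph{mass}.
Write $[p]_b\in V$ for the vector equal to $(1,p)$ in block $b$ and zero elsewhere.
For an edge $e$ from $b$ to $b'$, let $P_e$ be the convex cone generated by the vectors $[p]_b$ and $[f_e(p)]_{b'}$, $p\in B_e$.
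The corners of $B_e$ suffice to generate it, so it is a rational polyhedral cone.

A \emph{control} is a pair $c=(e,p)$, where $p$ is a corner of $B_e$.
We put
\[
P_c=P_e,\qquad a_c=2[f_e(p)]_{b'}-[p]_b.
\]
A Lipschitz path $\zeta$ in $V$ is \emph{viable} if, at almost every time $s$, the velocity $\dot\zeta(s)$ is a convex combination of vectors $a_c$ with $\zeta(s)\in P_c$.

\begin{lemma}\label{lem:viable}
If there is a viable path on some interval $[0,s_0]$, $s_0>0$, with $\zeta(0)=0$, then the machine is immortal.
\end{lemma}

\begin{proof}
The path stays in the closed set $\bigcup_eP_e$, and its total mass at time $s$ is $s$.
So for $s>0$, either one or two blocks have positive mass.

The times at which a single block $b$ has positive mass form a null set.
Indeed, at almost every such time, all other masses have derivative zero, because they are nonnegative and vanish there.
The available controls belong to edges incident to $b$.
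Each such edge changes the mass of its other endpoint, at rate $2$ or $-1$, and these endpoints are distinct.
So no convex combination of the available controls leaves all other masses fixed.

Let $(s,s')$ be a component of the open subset of $(0,s_0)$ on which two masses are positive.
On it, all the available controls belong to one edge $e$, say from $b$ to $b'$.
The mass of $b$ decreases at rate $1$, and that of $b'$ increases at rate $2$.
Hence $s>0$, and $\zeta(s)=s[p]_b$ for some $p\in B_e$.
If $s'<s_0$, then $s'=2s$, and block $b$ vanishes at that time.
Let $L$ be the linear map with $L(1,p')=(1,f_e(p'))$ for all $p'$.
The quantity $2L\zeta_b+\zeta_{b'}$ is constant on $(s,s')$, so $\zeta(2s)=2s[f_e(p)]_{b'}$.

Near $0$, intervals of the form $(s,2s)$ thus cover almost all times.
They must therefore abut, and consecutive intervals form arbitrarily long runs.
\end{proof}

\subsection{The game}
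Compute rational linear forms $\ell_j$ on $V$, indexed by a finite set $J$, and subsets $J_c\subseteq J$, such that
\[
P_c=\{\zeta:\ell_j(\zeta)\ge0\text{ for all }j\in J_c\}.
\]
Include the zero form in every $J_c$.

The players are a \emph{controller}, a \emph{monitor} for each $j\in J$, and a \emph{referee}, indexed by $0\notin J$.
The controller chooses a control $c$ and always receives $0$.
Every other player chooses $\on$ or $\off$, and $\off$ always pays $0$.
A profile is a \emph{violation} if some monitor $j\in J_c$ is off.
The payoffs of $\on$ are as follows:
\begin{itemize}
\item monitor $j$ receives $-\ell_j(a_c)$ if the referee is on, and $1$ if the referee is off;
\item the referee receives $1$ at a violation, and $0$ otherwise.
\end{itemize}
Let $H$ be the set of profiles in which some player is on.
For $j\in J\cup\{0\}$, let $z_j$ be the score of $\on$ minus the score of $\off$.
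Then $g_H=\max\{0,\max_jz_j\}$.

\begin{proof}[Proof of \textup{(I)}]
Suppose that $H$ is not path-closed.
By scaling, for every $\eps\in(0,1/2)$ there is a leader path on $[0,1]$ that starts at positive depth and ends at depth at most $\eps$.
Read it backwards in time.
Then $z_j(0)\le\eps$ for all $j$, and $\max_jz_j(1)>0$.
Write $\mu(c,\on)$ for the probability that $c$ is played and the referee is on, and $\mu(\off)$ for the probability that the referee is off.
Put
\[
\zeta(s)=\int_0^s\sum_c\mu(c,\on)\,a_c,
\qquad
\omega(s)=\int_0^s\mu(\off).
\]
In reversed time we have
\begin{equation}\label{eq:rev}
\dot z_0=-\mu(\text{violation}),
\qquad
z_j(s)=z_j(0)+\ell_j(\zeta(s))-\omega(s)\quad(j\in J).
\end{equation}

Let $s_0=1/(2G+2)$.
If $z_0(s_0)<0$, then $z_0<0$ on $[s_0,1]$, so the referee is off there.
This gives $z_j(1)\le\eps+Gs_0-(1-s_0)<0$ for all $j\in J$, contradicting $\max_jz_j(1)>0$.
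Hence $z_0(s_0)\ge0$, and so $\int_0^{s_0}\mu(\text{violation})\le\eps$.

Let $\eps\to0$ along a sequence for which $\mu$ converges weak-$*$.
Then $\zeta$ and $\omega$ converge uniformly.
We keep the same letters for the limits.
Fix $c$, $j\in J_c$ and $\eta>0$, and let
\[
E=\{s\le s_0:\ell_j(\zeta(s))\le\omega(s)-\eta\}.
\]
By \eqref{eq:rev}, for small $\eps$ the approximating path has $z_j<0$ on $E$, so every use of $c$ on $E$ is a violation.
In the limit, $c$ therefore has probability zero almost everywhere on $E$.

It follows that, for almost every $s\le s_0$, each control $c$ with positive probability satisfies $\ell_j(\zeta(s))\ge\omega(s)$ for all $j\in J_c$.
The zero form gives $\omega\equiv0$ on $[0,s_0]$, so the referee is on at almost all of these times.
Hence $\zeta$ is viable on $[0,s_0]$, and the machine is immortal by Lemma~\ref{lem:viable}.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
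Take an infinite run, in which the edge $e_r$ goes from node $b_r$ to node $b_{r+1}$.
For $s\in[2^r,2^{r+1}]$, put
\[
\zeta(s)=(2^{r+1}-s)\,[p^r]_{b_r}+2(s-2^r)\,[p^{r+1}]_{b_{r+1}}\in P_{e_r}.
\]
This defines a continuous path on $[1,\infty)$.
On the $r$-th interval, $\dot\zeta=\sum_c\nu^r_ca_c$, where $\nu^r$ is a distribution on the controls of $e_r$ that writes $p^r$ as an average of corners.

Let $R=2^m$ be large, and put $M=2\log R$.
For $1\le n<R$, let $r(n)=\lfloor\log_2(R-n)\rfloor$, and define a target score $Y_n^*$ as follows:
\begin{itemize}
\item every action $\off$ has score $0$;
\item $\on$ has score $M$ for the referee, and score $\ell_j(\zeta(R+1-n))+M$ for monitor $j$;
\item the control $c$ has score $\log\bigl(\nu^{r(n)}_c+R^{-2}\bigr)$.
\end{itemize}
Finally put $Y^*_R=0$.
Then $g_H(Y_1^*)\ge M$ and $g_H(Y^*_R)=0$.

Under exponential weights at $Y_n^*$, the controller plays within $O(R^{-2})$ of $\nu^{r(n)}$.
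The referee is on with probability at least $1-R^{-2}$, and so is every monitor $j\in J_c$ for $c$ in the support of $\nu^{r(n)}$.
Hence the errors
\[
\Delta_n=Y^*_{n+1}-Y^*_n-v(Q(Y_n^*))
\]
are $O(R^{-2})$, except at the last step and at the steps where $r(n)$ changes.
There are at most $m$ exceptional steps.
They all have $n\ge R/2$ and $\norm{\Delta_n}=O(\log R)$.
So the numbers $\pi_n=n^{-1/4}\norm{\Delta_n}$ satisfy
\[
\sum_{n<R}\pi_n=O(R^{-1/4}\log^2R)\to0.
\]

We now produce these errors with unbiased noise.
The points $Y_1^*$ are distinct for distinct $m$.
If the process starts at $Y_1^*$ for some large $m$, and has followed the targets up to stage $n<R$, let
\[
U_n=
\begin{cases}
\Delta_n&\text{with probability }1-\pi_n,\\
-\Delta_n(1-\pi_n)/\pi_n&\text{with probability }\pi_n.
\end{cases}
\]
In all other situations let $U_n=0$.
Then $U_n$ has conditional mean zero and $\norm{U_n}\le n^{1/4}$.
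From $Y_1^*$, the process follows all the targets with probability tending to $1$ as $m\to\infty$.
It then passes from depth at least $2\log R$ to depth zero.
By Lemma~\ref{lem:depth}, $\spn(H)$ is not stochastically stable.
\end{proof}

%======================================================================
\end{document}
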